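\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\opdiv}{\operatorname{div}}
\newcommand{\oprot}{\operatorname{rot}}

\begin{document}

\title{An elementary proof of the stability of\\ planar exterior stationary flows with suction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}\
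The flow around a rotating disk with suction is an explicit stationary solution of the planar Navier-Stokes system that decays like $|x|^{-1}$. Higaki proved that it is stable under $L^2$ disturbances when the rotation and the suction are weak, by locating the spectrum of the linearized operator and estimating a Bessel function formula for its resolvent. We give a short proof of this theorem by integration by parts. It uses no special functions and treats all frequencies at once. It also shows that the $L^2$ bound of the semigroup is uniform in the parameters.

\tableofcontents

\section{Introduction}

Let $\Omega=\{x\in\R^2~|~|x|>1\}$ and $x^\bot=(-x_2,x_1)$. For $\alpha,\delta\in\R$, the motion of a viscous incompressible fluid around a rotating permeable disk is governed by
\begin{equation}\tag{NS}\label{eq.NS}
\left\{
\begin{array}{ll}
\partial_t u-\Delta u+\nabla p=-u\cdot\nabla u&\mbox{in}\ (0,\infty)\times\Omega\\
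\opdiv u=0&\mbox{in}\ [0,\infty)\times\Omega\\
u=\alpha x^\bot-\delta x&\mbox{on}\ (0,\infty)\times\partial\Omega\\
u|_{t=0}=u_0&\mbox{in}\ \Omega.
\end{array}\right.
\end{equation}
Here $u$ is the velocity and $p$ is the pressure. Positive $\delta$ means suction at the boundary, and negative $\delta$ means injection. One of the stationary solutions found by Hamel \cite{Hamel} is
$$
V(x)=\alpha\frac{x^\bot}{|x|^2}-\delta\frac{x}{|x|^2}.
$$
We measure its size by $\mu=|\alpha|+|\delta|$, so that $|V(x)|\le\mu/|x|$.

Let $L^2_\sigma(\Omega)$ be the $L^2$-closure of the space $C^\infty_{0,\sigma}(\Omega)$ of divergence-free test fields, and let $\bP$ be the orthogonal projection onto it. The Stokes operator $\bA=-\bP\Delta$, with domain $D(\bA)=L^2_\sigma(\Omega)\cap W^{1,2}_0(\Omega)^2\cap W^{2,2}(\Omega)^2$, is self-adjoint and satisfies
$$
\langle\bA v,v\rangle=\|\nabla v\|_{L^2}^2=\|\oprot v\|_{L^2}^2,
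\qquad \oprot v=\partial_1v_2-\partial_2v_1;
$$
see Sohr \cite{Sohr}. Since $\oprot V=0$, the disturbance $v=u-V$ obeys
\begin{equation}\tag{NP}\label{eq.NP}
\frac{{\rm d}v}{{\rm d}t}+\bA_Vv=-\bP(v^\bot\oprot v),\qquad v|_{t=0}=v_0,
\end{equation}
where
$$
\bA_Vv=\bA v+\bP V^\bot\oprot v,\qquad D(\bA_V)=D(\bA).
$$
The stability of $V$ thus depends on the large-time behavior of the semigroup $\{e^{-t\bA_V}\}_{t\ge0}$.

The obstacle is that the Hardy inequality $\|v/|x|\|_{L^2}\le C\|\nabla v\|_{L^2}$ is false in $\Omega$. However small $\mu$ is, one cannot in general absorb $\langle V^\bot\oprot v,v\rangle$ into the dissipation. The following is known for small $\mu$.
\begin{itemize}
\item For $\alpha=0$, an inequality of Russo \cite{Russo} replaces that of Hardy, and Guillod \cite{Guillod} proves stability by an energy argument. He also shows that the replacement fails for the rotating flow.
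\item For $\alpha\neq0$ and $\delta=0$, Maekawa \cite{MaekawaA} proves stability in $L^2$ from an explicit formula for the resolvent. Higaki \cite{Higaki19} extends this to domains close to $\Omega$.
\item For $\alpha\neq0$ and $\delta\neq0$, Maekawa \cite{MaekawaB} treats data in $L^2\cap L^q$ with $1<q<2$. Higaki \cite{Higaki23} reaches the critical space $L^2$ when $\delta\ge0$.
\end{itemize}

\subsection{Main results}

Our purpose is to give a simple proof of the main theorem of \cite{Higaki23}. We obtain it in the following slightly stronger form.

\begin{theorem}\label{thm.main}
Let $\delta\ge0$ and let $\mu=|\alpha|+\delta>0$ be sufficiently small. Then, for all $f\in L^2_\sigma(\Omega)$ and $t>0$,
\begin{equation}\label{est.main}
\|e^{-t\bA_V}f\|_{L^2}\le C\|f\|_{L^2},
\qquad
\|\nabla e^{-t\bA_V}f\|_{L^2}\le C(\mu t)^{-\frac12}\|f\|_{L^2}.
\end{equation}
The constant $C$ is independent of $\alpha$ and $\delta$.
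\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item In \cite[Theorem 1.1]{Higaki23} the constants depend on $\alpha,\delta$ in an unspecified way. For $\delta=0$, the constants given in \cite{Higaki19} are of order $\alpha^{-2}$.
\item The sign of $\delta$ enters only in Lemma \ref{lem.zeta}. By Remark \ref{rem.injection}, the theorem also holds for injection with $\delta\le-\alpha^2/2$, where $\mu=|\alpha|+|\delta|$. We make no claim for $-\alpha^2/2<\delta<0$.
\end{enumerate}
\end{remark}

The nonlinear consequence drawn in \cite{Higaki23} concerns the integral form of \eqref{eq.NP},
\begin{equation}\label{eq.INS}
v(t)=e^{-t\bA_V}v_0-\int_0^te^{-(t-s)\bA_V}\bP(v^\bot\oprot v)(s)\dd s.
\end{equation}
There it relies in addition on the $L^p$-$L^q$ estimates of \cite{MaekawaB}. Our method yields those estimates too, so we include a proof.

\begin{theorem}\label{thm.nonlin}
Let $\alpha,\delta$ be as in Theorem \ref{thm.main}. If the norm of $v_0\in L^2_\sigma(\Omega)$ is small enough, depending on $\mu$, then \eqref{eq.INS} has exactly one solution in $C([0,\infty);L^2_\sigma(\Omega))\cap C((0,\infty);W^{1,2}_0(\Omega)^2)$. It satisfies $\|v(t)\|_{L^2}+t^{\frac12}\|\nabla v(t)\|_{L^2}\to0$ as $t\to\infty$.
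\end{theorem}

\subsection{Related results}

\noindent\underline{\it Proofs by explicit formulas.}
To our knowledge, the only earlier proofs of Theorem \ref{thm.main} with $\alpha\neq0$ are those of \cite{MaekawaA,Higaki19,Higaki23}, the first two being for $\delta=0$. They identify the eigenvalues with the zeros of an integral of a Bessel function of complex order, and exclude these zeros by asymptotic analysis. They then estimate the resolvent formula term by term. From these papers we take the angular Fourier decomposition, the vorticity equation, and the observation that only the modes $n=\pm1$ are difficult. Our exponent $\zeta_n$ is that of \cite[Section 4]{Higaki23}, where a bound on $(\Im\zeta_n)^2/\Re\zeta_n$ is used to estimate $|1-z^{\zeta_n}|$ from below. Lemmas \ref{lem.zeta} and \ref{lem.b} are the counterparts of that step. No estimate from these papers is assumed here.

\smallskip
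\noindent\underline{\it Tools from operator theory.}
Factoring a second-order operator by means of one of its null solutions is the classical device of Jacobi and Darboux; see Crum \cite{Crum}. The quotients $\langle\mathbb{T}v,v\rangle/(\|\mathbb{T}v\|\|v\|)$ form the normalized numerical range of an operator $\mathbb{T}$, whose relation to sectoriality is studied by Auzinger \cite{Auzinger}. What we add is the reduction in Lemma \ref{lem.reduction} and the estimates in Proposition \ref{prop.scalar}, which make these two ideas applicable to $\bA_V$.

\subsection{Outlined proof}

For $z\in\C$, let $d(z)$ be the distance from $z$ to the half-line $[0,\infty)$. The usual energy method compares $\langle\bA_Vv,v\rangle$ with $\|\nabla v\|_{L^2}^2$. We compare it with $\|\bA_Vv\|_{L^2}\|v\|_{L^2}$ instead, and prove
\begin{equation}\label{est.key}
d(\langle\bA_Vv,v\rangle)\le0.99\,\|\bA_Vv\|_{L^2}\|v\|_{L^2},
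\qquad
\|\nabla v\|_{L^2}^2\le\frac{C}{\mu}\|\bA_Vv\|_{L^2}\|v\|_{L^2}.
\end{equation}
Because $0.99<1$, the first inequality gives the resolvent estimate on expanding $\|(\lambda+\bA_V)v\|_{L^2}^2$. The second then controls the gradient. For the modes $n=\pm1$, the proof of \eqref{est.key} has two steps.

\smallskip
\noindent{\bf (I) Reduction to a scalar operator.}
In the unknown $w=v_\theta+inv_r$, the operator $\bA_V$ agrees with
$$
\bL_\zeta w=-w''-\frac{1+\zeta}{r}w',\qquad w(1)=0,
$$
up to an error of norm at most $2\mu\|\bL_\zeta w\|$. Here $\zeta$ is a small complex number.

\smallskip
\noindent{\bf (II) Factorization.}
The function $h=1-r^{-\zeta}$ solves $\bL_\zeta h=0$ and vanishes at $r=1$. The Hardy inequality fails for $w$, but $y=h\,(w/h)'$ satisfies the substitute $\|y/r\|\le C\|\bL_\zeta w\|$. Testing $\bL_\zeta w$ against $y/r$ and against $w$ gives the result.

\smallskip
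Section \ref{sec.prelim} carries out (I), and Section \ref{sec.scalar} carries out (II). In Section \ref{sec.resol} we prove \eqref{est.key} and the resolvent estimate. The routine passage to Theorem \ref{thm.main} is in Appendix \ref{app.main}. Appendix \ref{app.nonlin}, which is not needed for Theorem \ref{thm.main}, proves Theorem \ref{thm.nonlin}.

\smallskip
{\bf Notations.}
Functions are complex-valued, and inner products are linear in the first argument. A prime means ${\rm d}/{\rm d}r$. Unless stated otherwise, $C$ is an absolute constant, and ``sufficiently small'' means smaller than an absolute constant. Note that $d$ is subadditive, and that $|\Im z|\le d(z)\le|z|$ and $\Re z\ge-d(z)$.

\section{Preliminaries}\label{sec.prelim}

In this section we separate the modes $n=\pm1$ and reduce them to a scalar problem.

\subsection{Fourier series and decomposition}\label{subsec.fourier}

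Let $(r,\theta)$ be polar coordinates, ${\bf e}_r=x/|x|$, ${\bf e}_\theta=x^\bot/|x|$ and $E_n=(2\pi)^{-\frac12}e^{in\theta}$. For $n\in\Z$, let $\cP_n$ be the orthogonal projection of $L^2(\Omega)^2$ onto the fields of the form
\begin{equation}\label{def.mode}
v=\big(v_r(r){\bf e}_r+v_\theta(r){\bf e}_\theta\big)E_n .
\end{equation}
Set $L^2_{\sigma,n}(\Omega)=\cP_nL^2_\sigma(\Omega)$. The projection $\cP_n$ is a weighted average of rotations, and $\Omega$ and $V$ are rotation invariant. Hence $\cP_n$ preserves $C^\infty_{0,\sigma}(\Omega)$ and $D(\bA)$, and commutes with $\bA$ and $\bA_V$. In particular, $\cP_nC^\infty_{0,\sigma}(\Omega)$ is dense in $L^2_{\sigma,n}(\Omega)$, and the gradients of different modes are orthogonal.

Put $v_{\neq}=v-\cP_1v-\cP_{-1}v$. The Cartesian components of $\cP_nv$ contain only the angular frequencies $n\pm1$. So $v_{\neq}$ has mean zero on every circle $|x|=r$, and the Wirtinger inequality on these circles gives
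\begin{equation}\label{est.hardy}
\|v_{\neq}/r\|_{L^2}\le\|\nabla v_{\neq}\|_{L^2},\quad v\in D(\bA).
\end{equation}

\subsection{Equations in the polar coordinates}

Let $|n|=1$. We define $\zeta_n=-1+\frac\delta2+(1+\frac{\delta^2}4+i\alpha n)^{\frac12}$, using the principal square root. This is the small root of
\begin{equation}\label{eq.zeta}
(1+\zeta_n)(1+\zeta_n-\delta)=1+i\alpha n.
\end{equation}

\begin{lemma}\label{lem.zeta}
Let $\delta\ge0$ and let $\mu>0$ be sufficiently small. Then $\mu/4\le|\zeta_n|\le\mu$ and $|\zeta_n|^2\le2.01\,|\Re\zeta_n|$.
\end{lemma}

\begin{proof}
Equation \eqref{eq.zeta} reads $\zeta_n(2-\delta+\zeta_n)=\delta+i\alpha n$. Since $\zeta_n\to0$ as $\mu\to0$, this gives the first claim. With $a=\Re\zeta_n$, the real part of the same equation is
\begin{equation}\label{eq.zeta.real}
|\zeta_n|^2=(1+a)(2a-\delta).
\end{equation}
As $\delta\ge0$ and $a$ is small, the second claim follows.
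\end{proof}

\begin{remark}\label{rem.injection}
The conclusion also holds if $\delta\le-\alpha^2/2$. In that case, as $\mu\to0$, we have $|\zeta_n|^2=(\frac14+o(1))(\alpha^2+\delta^2)\le(\frac12+o(1))|\delta|$. Then \eqref{eq.zeta.real} gives $-2a=|\delta|-|\zeta_n|^2/(1+a)\ge(1-o(1))|\zeta_n|^2$.
\end{remark}

We work in the spaces
$$
X=L^2((1,\infty);r\dd r),\qquad Y=\{w~|~w,w',w''\in X,\ w(1)=0\}.
$$
For $\zeta\in\C$ we define $\bL_\zeta:Y\to X$, and for $v\in L^2_{\sigma,n}(\Omega)$ written as in \eqref{def.mode} we define $Jv\in X$, by
$$
\bL_\zeta w=-w''-\frac{1+\zeta}{r}w',\qquad Jv=v_\theta+inv_r.
$$

\begin{lemma}\label{lem.reduction}
Let $|n|=1$. The map $J:L^2_{\sigma,n}(\Omega)\to X$ is unitary. If $v\in D(\bA)\cap L^2_{\sigma,n}(\Omega)$, then $w=Jv$ belongs to $Y$, $\|w'\|_X=\|\nabla v\|_{L^2}$, and
\begin{equation}\label{eq.reduction}
\langle\bA_Vv,\varphi\rangle=\langle\bL_{\zeta_n}w,J\varphi\rangle_X+(\zeta_n-\delta)\langle\bL_{\zeta_n}w,in\varphi_r\rangle_X,
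\quad\varphi\in L^2_{\sigma,n}(\Omega).
\end{equation}
Consequently, under the assumptions of Lemma \ref{lem.zeta},
\begin{equation}\label{est.reduction}
\|J\bA_Vv-\bL_{\zeta_n}w\|_X\le2\mu\|\bL_{\zeta_n}w\|_X.
\end{equation}
\end{lemma}

\begin{proof}
A field $f$ of the form \eqref{def.mode} is divergence-free if and only if $(rf_r)'+inf_\theta=0$. Since $n^2=1$, this means
$$
f_\theta=\psi',\qquad\text{where}\quad\psi=inrf_r.
$$
Then $Jf=\psi'+\psi/r=(r\psi)'/r$ and, in the sense of distributions,
\begin{equation}\label{eq.rot}
\oprot f=\Big(\psi''+\frac{\psi'}r-\frac{\psi}{r^2}\Big)E_n=(Jf)'E_n.
\end{equation}
The fields $f\in\cP_nC^\infty_{0,\sigma}(\Omega)$ correspond exactly to $\psi\in C^\infty_0(1,\infty)$. For these,
$$
\|Jf\|_X^2=\|\psi'\|_X^2+\|\psi/r\|_X^2+\int_1^\infty(|\psi|^2)'\dd r=\|f\|_{L^2}^2,
$$
so $J$ is an isometry by density. An element of $X$ that is orthogonal to $(r\psi)'/r$ for all such $\psi$ is constant, hence zero. Thus $J$ is unitary.

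Let $v\in D(\bA)\cap L^2_{\sigma,n}(\Omega)$. Then $v_r,v_\theta\in Y$, so $w\in Y$, and \eqref{eq.rot} gives $\|w'\|_X=\|\oprot v\|_{L^2}=\|\nabla v\|_{L^2}$. Since $\oprot\bP=\oprot$ and $\opdiv V=0$, we have
$$
\oprot\bA_Vv=(-\Delta+V\cdot\nabla)\oprot v,
\qquad
V\cdot\nabla=\frac{\alpha}{r^2}\partial_\theta-\frac\delta r\partial_r.
$$
By \eqref{eq.rot}, this is the first equality in
$$
(J\bA_Vv)'=-w'''-\frac{1+\delta}{r}w''+\frac{1+i\alpha n}{r^2}w'
=(\bL_{\zeta_n}w)'-\frac{\zeta_n-\delta}{r}\,\bL_{\zeta_n}w.
$$
The second equality follows on expanding the right-hand side and using \eqref{eq.zeta}. Applying this identity of distributions to the test function $-r\overline\psi$, we obtain \eqref{eq.reduction} for the field $\varphi\in\cP_nC^\infty_{0,\sigma}(\Omega)$ corresponding to $\psi$. The general case follows by density. Finally, \eqref{est.reduction} holds because $J$ is unitary, $\|\varphi_r\|_X\le\|\varphi\|_{L^2}$ and $|\zeta_n-\delta|\le2\mu$.
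\end{proof}

\section{Quantitative analysis of the scalar operator}\label{sec.scalar}

This section contains the core of the proof. Throughout it, $\zeta\in\C$ is sufficiently small, $a=\Re\zeta$, and
\begin{equation}\label{cond.zeta}
0<|\zeta|^2\le2.01\,|a|.
\end{equation}

\begin{proposition}\label{prop.scalar}
For $w\in Y$, we have
\begin{align}
d(\langle\bL_\zeta w,w\rangle_X)&\le\frac{66}{67}\|\bL_\zeta w\|_X\|w\|_X,\label{est.scalar1}\\
\|w'\|_X^2&\le\frac{C}{|\zeta|}\|\bL_\zeta w\|_X\|w\|_X.\label{est.scalar2}
\end{align}
\end{proposition}

\subsection{The null solution}

Set
$$
h(r)=1-r^{-\zeta},\qquad b(r)=\frac{rh'(r)}{h(r)}=\frac{\zeta}{r^\zeta-1}.
$$
Then $(r^{1+\zeta}h')'=0$. Since $a\neq0$, the only zero of $h$ in $[1,\infty)$ is a simple zero at $r=1$.

\begin{lemma}\label{lem.b}
We have $d(b(r))+|\zeta|\le0.33$ for all $r>1$.
\end{lemma}

\begin{proof}
Put $z=\zeta\log r$. Suppose first that $|z|\le6.2$. The function $\frac1{e^z-1}-\frac1z$ is holomorphic in $|z|<2\pi$, and $6.2<2\pi$. Hence
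$$
d(b)\le\Big|b-\frac1{\log r}\Big|=|\zeta|\,\Big|\frac1{e^z-1}-\frac1z\Big|\le C|\zeta|.
$$
Suppose next that $|z|>6.2$. We have $|e^z-1|\ge1-e^{-|\Re z|}\ge|\Re z|/(1+|\Re z|)$ and $|\Re z|=|a||z|/|\zeta|$. Therefore
$$
d(b)\le|b|\le|\zeta|+\frac{|\zeta|^2}{|a||z|}\le|\zeta|+\frac{2.01}{6.2}<|\zeta|+0.325.
$$
In both cases the claim follows, since $\zeta$ is small.
\end{proof}

The decimals have no significance. All that matters below is a bound smaller than $\frac13$, and this is available because $\frac{2}{2\pi}<\frac13$.

\subsection{Proof of Proposition \ref{prop.scalar}}

\begin{proof}[\unskip\nopunct]
By density we may assume that $w$ is smooth on $[1,\infty)$, has bounded support and satisfies $w(1)=0$. Put
$$
g=\frac wh,\qquad y=hg'=w'-\frac brw.
$$
These functions are smooth on $[1,\infty)$ with bounded support, and $y(1)=0$. So the integrals below converge and no boundary terms appear. From $(r^{1+\zeta}h')'=0$ and $hy=hw'-h'w$ we get $(r^{1+\zeta}hy)'=h\,(r^{1+\zeta}w')'=-r^{1+\zeta}h\,\bL_\zeta w$. That is,
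\begin{equation}\label{eq.factor}
\bL_\zeta w=-y'-\frac{1+\zeta+b}{r}\,y.
\end{equation}

We first test \eqref{eq.factor} against $y/r$. By Lemma \ref{lem.b},
$$
-\Re\langle\bL_\zeta w,y/r\rangle_X=\int_1^\infty(1+a+\Re b)\frac{|y|^2}{r}\dd r\ge0.67\,\|y/r\|_X^2.
$$
Thus $0.67\,\|y/r\|_X\le\|\bL_\zeta w\|_X$, and so
\begin{equation}\label{est.yw}
\int_1^\infty|y||w|\dd r\le\|y/r\|_X\|w\|_X\le\frac1{0.67}\|\bL_\zeta w\|_X\|w\|_X.
\end{equation}
Next we test \eqref{eq.factor} against $w$. Using $rw'=ry+bw$, we find
$$
\langle\bL_\zeta w,w\rangle_X
=\int_1^\infty\big(ry\overline{w'}-(\zeta+b)y\overline w\big)\dd r
=\|y\|_X^2-\int_1^\infty(\zeta+2i\Im b)\,y\overline w\dd r.
$$
Lemma \ref{lem.b} gives $|\zeta+2i\Im b|\le0.66$. Together with \eqref{est.yw}, this proves \eqref{est.scalar1}.

To prove \eqref{est.scalar2}, let $\rho(r)=|1-r^{-a}|$ and $M=|\zeta|/|a|$. Then $|h'|=M\rho'$, so $|h|\le M\rho$ by integration. Also $\rho\le|h|$ by the triangle inequality. Hence
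$$
\int_1^\infty|h'g||w|\dd r\le M^2\int_1^\infty\rho\rho'|g|^2\dd r
=-M^2\,\Re\int_1^\infty\rho^2g'\overline g\dd r\le M^2\int_1^\infty|y||w|\dd r.
$$
Since $w'=y+h'g$, it follows that
$$
\|w'\|_X^2=\langle\bL_\zeta w,w\rangle_X+\zeta\int_1^\infty w'\overline w\dd r
\le\|\bL_\zeta w\|_X\|w\|_X+|\zeta|(1+M^2)\int_1^\infty|y||w|\dd r.
$$
Now \eqref{est.scalar2} follows from \eqref{est.yw} and $M\le2.01/|\zeta|$.
\end{proof}

\section{Resolvent estimate}\label{sec.resol}

From now on, $\alpha$ and $\delta$ are as in Theorem \ref{thm.main}. Set $\phi=\frac\pi2+\arctan\frac1{20}$. The goal of this section is the following.

\begin{proposition}\label{prop.resol}
Every $\lambda\neq0$ with $|\arg\lambda|\le\phi$ belongs to the resolvent set of $-\bA_V$, and
$$
\|(\lambda+\bA_V)^{-1}f\|_{L^2}\le\frac{21}{|\lambda|}\|f\|_{L^2},\quad f\in L^2_\sigma(\Omega).
$$
\end{proposition}

\subsection{Energy method}

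\begin{lemma}\label{lem.key}
Both inequalities in \eqref{est.key} hold for all $v\in D(\bA)$.
\end{lemma}

\begin{proof}
By Subsection \ref{subsec.fourier}, the subadditivity of $d$ and the Cauchy-Schwarz inequality for finite sums, it suffices to treat $v_{\neq}$, $\cP_1v$ and $\cP_{-1}v$ separately.

Let $v=v_{\neq}$. From $|V|\le\mu/r$ and \eqref{est.hardy},
$$
\big|\langle\bA_Vv,v\rangle-\|\nabla v\|_{L^2}^2\big|=|\langle V^\bot\oprot v,v\rangle|\le\mu\|\nabla v\|_{L^2}^2.
$$
Hence
\begin{equation}\label{est.neq}
\|\nabla v\|_{L^2}^2\le\frac{|\langle\bA_Vv,v\rangle|}{1-\mu},
\qquad
d(\langle\bA_Vv,v\rangle)\le\frac{\mu}{1-\mu}|\langle\bA_Vv,v\rangle|,
\end{equation}
which implies \eqref{est.key}.

Let $v\in L^2_{\sigma,n}(\Omega)$ with $|n|=1$, and set $w=Jv$. By Lemma \ref{lem.zeta}, Proposition \ref{prop.scalar} applies with $\zeta=\zeta_n$. By \eqref{est.reduction}, we have $(1-2\mu)\|\bL_{\zeta_n}w\|_X\le\|\bA_Vv\|_{L^2}$. Combining this with \eqref{est.reduction} and \eqref{est.scalar1}, we get
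$$
d(\langle\bA_Vv,v\rangle)\le\Big(\frac{66}{67}+2\mu\Big)\|\bL_{\zeta_n}w\|_X\|w\|_X
\le\frac{\frac{66}{67}+2\mu}{1-2\mu}\|\bA_Vv\|_{L^2}\|v\|_{L^2}.
$$
The last fraction is less than $0.99$ for $\mu\le10^{-3}$. The second inequality in \eqref{est.key} follows from \eqref{est.scalar2}, since $\|\nabla v\|_{L^2}=\|w'\|_X$ and $|\zeta_n|\ge\mu/4$.
\end{proof}

\subsection{Proof of Proposition \ref{prop.resol}}

\begin{proof}[\unskip\nopunct]
Let $H=\{\lambda\neq0~|~\Re\lambda\ge0\}$. For $\lambda\in H$ and $z\in\C$ we have $\Re(\overline\lambda z)\ge-|\lambda|\,d(z)$. So Lemma \ref{lem.key} gives, for $v\in D(\bA)$,
\begin{equation}\label{est.apriori}
\begin{split}
\|(\lambda+\bA_V)v\|_{L^2}^2
&\ge|\lambda|^2\|v\|_{L^2}^2+\|\bA_Vv\|_{L^2}^2-1.98\,|\lambda|\|v\|_{L^2}\|\bA_Vv\|_{L^2}\\
&\ge0.01\,|\lambda|^2\|v\|_{L^2}^2.
\end{split}
\end{equation}
The operator $\bP V^\bot\oprot(1+\bA)^{-1}$ has norm at most $\mu<1$, so $1$ lies in the resolvent set of $-\bA_V$. If $\lambda_0\in H$ lies in the resolvent set, then the resolvent at $\lambda_0$ has norm at most $10/|\lambda_0|$ by \eqref{est.apriori}. By the Neumann series, the disk $|\lambda-\lambda_0|<|\lambda_0|/10$ then lies in the resolvent set too. Since $H$ is connected, all of $H$ lies in the resolvent set, with the bound $10/|\lambda|$.

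The remaining points have the form $\lambda=-s+i\tau$ with $0<s\le|\tau|/20$. For these, the Neumann series centered at $i\tau$ gives the bound $20/|\tau|\le21/|\lambda|$.
\end{proof}

\appendix

\section{Proof of Theorem \ref{thm.main}}\label{app.main}

We use the basic theorem on sectorial operators \cite[Section 2.1]{Lunardi}. If a densely defined operator $-\bA_V$ has the property in Proposition \ref{prop.resol}, with an angle $\phi>\frac\pi2$, then it generates an analytic $C_0$-semigroup. This semigroup maps into $D(\bA_V)$ for $t>0$, and
$$
(t\bA_V)^ke^{-t\bA_V}=\frac1{2\pi i}\int_\gamma(-z)^ke^z\Big(\frac zt+\bA_V\Big)^{-1}\frac{{\rm d}z}{t},\quad k=0,1.
$$
Here $\gamma$ is the boundary of $\{|z|>1,\ |\arg z|<\phi\}$, oriented upward. The norm of the integrand is at most $21|z|^{k-1}e^{\Re z}$, which is integrable on $\gamma$. Hence
\begin{equation}\label{est.analytic}
\|e^{-t\bA_V}f\|_{L^2}+t\|\bA_Ve^{-t\bA_V}f\|_{L^2}\le C\|f\|_{L^2},\quad t>0.
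\end{equation}
This contains the first estimate in \eqref{est.main}. The second follows by applying the gradient inequality in \eqref{est.key} to $v=e^{-t\bA_V}f$. \qed

\section{Proof of Theorem \ref{thm.nonlin}}\label{app.nonlin}

We derive the $L^p$-$L^q$ estimates by duality. Proposition \ref{prop.scalar} allows either sign of $\Re\zeta$, so it applies to the adjoint operator as well.

\begin{lemma}\label{lem.adjoint}
We have $D(\bA_V^*)=D(\bA)$, and $\|\nabla\varphi\|_{L^2}^2\le C\mu^{-1}\|\bA_V^*\varphi\|_{L^2}\|\varphi\|_{L^2}$ for $\varphi\in D(\bA)$.
\end{lemma}

\begin{proof}
Let $\mathbb{B}\varphi=-\bP\nabla^\bot(V^\bot\cdot\varphi)$, where $\nabla^\bot=(-\partial_2,\partial_1)$. Integration by parts shows that $\bA_V^*$ extends $\bA+\mathbb{B}$. Since $\|\mathbb{B}\varphi\|_{L^2}\le C\mu\|\varphi\|_{W^{1,2}}$, the operator $1+\bA+\mathbb{B}$ is onto. Since $1+\bA_V$ is onto, $1+\bA_V^*$ is injective. Thus $\bA_V^*=\bA+\mathbb{B}$ with domain $D(\bA)$.

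As before, we may treat the modes separately. For $\varphi=\varphi_{\neq}$ the inequality follows from \eqref{est.neq}. For $\varphi\in D(\bA)\cap L^2_{\sigma,n}(\Omega)$ with $|n|=1$, put
$$
\tilde w=J\varphi+(\overline{\zeta_n}-\delta)\,in\varphi_r\in Y.
$$
By \eqref{eq.reduction} and integration by parts,
$$
\langle v,\bA_V^*\varphi\rangle=\langle\bL_{\zeta_n}Jv,\tilde w\rangle_X=\langle Jv,\bL_{-\overline{\zeta_n}}\,\tilde w\rangle_X,
\quad v\in\cP_nC^\infty_{0,\sigma}(\Omega).
$$
Hence $J\bA_V^*\varphi=\bL_{-\overline{\zeta_n}}\,\tilde w$. Moreover, $\|\tilde w\|_X\le(1+2\mu)\|\varphi\|_{L^2}$ and $\|\tilde w'\|_X\ge(1-2\mu)\|\nabla\varphi\|_{L^2}$. It remains to apply \eqref{est.scalar2} with $\zeta=-\overline{\zeta_n}$, which satisfies \eqref{cond.zeta}.
\end{proof}

The bound \eqref{est.analytic} passes to adjoints, so Lemma \ref{lem.adjoint} shows that \eqref{est.main} holds for $e^{-t\bA_V^*}$ too. By the Gagliardo-Nirenberg inequality $\|u\|_{L^p}\le C_p\|u\|_{L^2}^{2/p}\|\nabla u\|_{L^2}^{1-2/p}$, both semigroups map $L^2_\sigma(\Omega)$ to $L^p(\Omega)^2$ with norm at most $C_p(\mu t)^{-\frac12+\frac1p}$ for $2\le p<\infty$. Duality and the semigroup property now give
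\begin{equation}\label{est.LpLq}
\begin{split}
\|e^{-t\bA_V}\bP f\|_{L^p}&\le C_{p,q}(\mu t)^{-\frac1q+\frac1p}\|f\|_{L^q},\\
\|\nabla e^{-t\bA_V}\bP f\|_{L^2}&\le C_q(\mu t)^{-\frac1q}\|f\|_{L^q}
\end{split}
\end{equation}
for $1<q\le2\le p<\infty$ and $f\in L^2(\Omega)^2\cap L^q(\Omega)^2$. By continuity, $e^{-t\bA_V}\bP$ extends to $L^q(\Omega)^2$.

The rest is the scheme of Fujita and Kato \cite{FujitaKato}, and constants may now depend on $\mu$. Put
$$
k_v(t)=t^{\frac14}\|v(t)\|_{L^4}+t^{\frac12}\|\nabla v(t)\|_{L^2},\qquad m_v(t)=\|v(t)\|_{L^2}+k_v(t).
$$
Let $Z$ consist of those $v$ in the class of Theorem \ref{thm.nonlin} for which $k_v(t)\to0$ as $t\to0$ and $m_v(t)\to0$ as $t\to\infty$. It is a Banach space with the norm $\sup_{t>0}m_v(t)$.

The function $t\mapsto e^{-t\bA_V}v_0$ belongs to $Z$, with norm at most $C\|v_0\|_{L^2}$. Indeed, the bound is contained in \eqref{est.LpLq}, so it suffices to check the two limits for $v_0\in C^\infty_{0,\sigma}(\Omega)$. For such data, the gradient stays bounded near $t=0$ by \eqref{est.key}, and the decay follows from \eqref{est.LpLq} with $q<2$.

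Next, let $N[u,v](t)=\int_0^te^{-(t-s)\bA_V}\bP(u^\bot\oprot v)(s)\dd s$. The H\"older inequality and \eqref{est.LpLq} with $q=\frac43$ give
\begin{equation}\label{est.bilinear}
m_{N[u,v]}(t)\le C\int_0^1\frac{k_u(ts)\,k_v(ts)}{s^{\frac34}(1-s)^{\frac34}}\dd s.
\end{equation}
By dominated convergence, $N$ is a bounded bilinear map from $Z\times Z$ to $Z$. For small $v_0$, the contraction principle yields a solution of \eqref{eq.INS} in $Z$, which depends continuously on $v_0$ and has the stated decay.

For uniqueness we shift the initial time, as in Brezis \cite{Brezis}. Applying \eqref{est.bilinear} to the difference, we see that two solutions with the same datum and with $k(t)\to0$ as $t\to0$ agree for a short time. Restarting at later times, we see that they agree for all time. Now let $u$ be any solution in the class of the theorem. For small $\tau>0$, the function $u(\tau+\cdot)$ solves \eqref{eq.INS} with the small datum $u(\tau)$. It is continuous in $W^{1,2}_0(\Omega)^2$ up to $t=0$, so it coincides with the solution constructed above for that datum. Letting $\tau\to0$ gives $u=v$. \qed

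\end{document}
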